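\documentclass[prd,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{slashed}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\nn{\nonumber}
\def\gev{{\rm GeV}}
\def\tev{{\rm TeV}}
\def\mev{{\rm MeV}}
\def\ex{\varepsilon_{\rm x}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\boldmath Mini force beyond tree level: the axial coupling of a light $(B-L)+xY$ gauge boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
With one Higgs doublet, the tree-level axial coupling of a light $U(1)_{B-L+xY}$ gauge boson is suppressed by $m_{Z'}^2/m_Z^2$.
We determine when this suppression survives quantum corrections.
Without Majorana masses, the coupling vanishes at zero momentum to all orders in the standard model interactions.
With them, the one-loop coupling to quarks is the integral of a sum of squares, for arbitrary neutrino masses and mixing angles.
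It is therefore nonzero and of fixed sign for every seesaw spectrum, and we bound it from below by the neutrino masses.
The sign is the same for any number of sterile fermions with $|B-L|\le 1$, and this range of charges cannot be enlarged.
For a sub-GeV gauge boson, the loop term can exceed the tree-level one by orders of magnitude.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}
A feebly coupled gauge boson far below the electroweak scale is a main target of intensity-frontier experiments \cite{Essig}.
Much depends on whether it has an axial coupling.
Such a coupling violates parity in combination with the vector one, and it lets the longitudinal mode be produced like a Goldstone boson \cite{Fayet80,DarkZ,Dror}.

The simplest anomaly-free candidate with chiral charges is the $U(1)_{B-L+xY}$, which needs only three right-handed neutrinos beyond the standard model (SM) fermions.
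Lee and Yun \cite{LeeYun} named its light-mediator limit the mini force.
They showed that the hypercharge shift acts as a kinetic mixing, so that the axial coupling is suppressed by $m_{Z'}^2/m_Z^2$.
(See also Ref.~\cite{Fayet90}.)
Kahn {\it et al.} \cite{Kahn} found the same cancellation for any $U(1)$ with one Higgs doublet and gauge-invariant Yukawa couplings.
Models of light axial forces accordingly add scalars or charged fermions. (For recent examples, see Refs.~\cite{Prajapati,Dutta}.)

These are tree-level results, and two lines of work indicate that neutrino loops can change them.
Chauhan and Xu \cite{ChauhanXu} obtained loop-induced couplings for a different gauge boson, one that couples only to right-handed neutrinos.
More directly, the longitudinal mode of a light $B-L$ gauge boson is the Majoron \cite{CMP}, whose couplings to charged fermions arise at one loop.
For the type-I seesaw, Pilaftsis \cite{Pilaftsis} gave these couplings for general mixing, as sums over mass eigenstates with terms of both signs and canceling divergences.
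Their positivity is known at the leading order of the seesaw expansion \cite{Pilaftsis,GCH,HeeckPatel}.
For general neutral fermions, Herrero-Brocal and Vicente \cite{HBV} gave expansions valid for nearly degenerate heavy states far above the weak scale.
As far as we know, it has remained open whether the coupling can vanish or change sign outside such expansions.

We settle this question at one loop and obtain the following.
(i) If there is no Majorana mass, no unsuppressed axial coupling appears at any order in the SM interactions.
(ii) For an arbitrary sterile sector, the one-loop couplings at zero momentum are given by two convergent integrals, with no expansion in the neutrino masses or mixing.
(iii) If the sterile charges obey $|B-L|\le1$, the integrands are sums of squares.
The quark axial coupling is then nonzero exactly when the propagation of an active neutrino violates $B-L$.
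(iv) In the minimal model this coupling has a lower bound in terms of the neutrino masses, which is optimal at small mixing.
Item (i) is an application of current conservation; the main new result is (iii).

Section~\ref{sec:Overview} recalls the tree-level coupling.
Sections~\ref{sec:Conserved} and \ref{sec:Broken} treat the loop corrections without and with $B-L$ violation in the neutrino masses.
The sign and the lower bound are derived in Sec.~\ref{sec:Sign}.
We apply the results to rare decays in Sec.~\ref{sec:Decays} and to parity violation in Sec.~\ref{sec:Parity}, and we conclude in Sec.~\ref{sec:Summary}.

\section{Overview of the tree-level coupling}\label{sec:Overview}
We use the notation of Ref.~\cite{LeeYun}: $s_W$, $c_W$, $t_W$ are the sine, cosine and tangent of the Weinberg angle, $g_Z=g/c_W$, and $v\approx246~\gev$.
A linear redefinition of the hypercharge field removes $xY$ from all charges and leaves
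\begin{align}
\mathcal{L}\supset{}&-\frac14 B_{\mu\nu}B^{\mu\nu}+\frac{\ex}{2c_W}B_{\mu\nu}Z'^{\mu\nu}-\frac14 Z'_{\mu\nu}Z'^{\mu\nu}\nn\\
&-g_{Z'}Z'_\mu J^\mu_{B-L}+|D_\mu\Phi_S|^2\,. \label{eq:L}
\end{align}
To first order, $\ex=\varepsilon+xg_{Z'}/(t_Wg_Z)$, where $\varepsilon$ is the original kinetic mixing.
We choose $g_{Z'}>0$.
The Higgs doublet is neutral in this basis, and the $Z'$ gets its mass from a singlet with $\langle\Phi_S\rangle=v_S/\sqrt2$.

We write the coupling of the physical $Z'$ to a fermion as
\beq
\mathcal{L}_\text{int}=-Z'_\mu\,\bar f\gamma^\mu\big(g_V^f+g_A^f\gamma^5\big)f\,.
\eeq
For $m_{Z'}\ll m_Z$, the result of Ref.~\cite{LeeYun} is $g_V^f\simeq g_{Z'}(B-L)_f+e\ex Q_f$ and
\beq
g_A^f\big|_\text{tree}=-T_{3f}\,e\ex\,\frac{m_{Z'}^2}{2m_W^2}\,. \label{eq:tree}
\eeq

Beyond tree level, $g_A^f$ is a form factor $g_A^f(q^2)$ evaluated at $q^2=m_{Z'}^2$.
We compute it to first order in the feeble couplings $g_{Z'}$ and $\ex$, at fixed vacuum expectation values and Yukawa couplings.
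Terms proportional to $q^\mu$ drop out against the $Z'$ polarization.
The suppression holds if $g_A^f(0)=0$ and fails otherwise.

\section{\boldmath Axial coupling with conserved $B-L$}\label{sec:Conserved}
Suppose first that $\Phi_S$ has no Yukawa coupling, so that the neutrinos are Dirac particles.
A Higgs portal coupling is allowed.
The $Z'$ vertex is the matrix element of
\beq
g_{Z'}J^\mu_{B-L}+\frac{\ex}{c_W}\partial_\nu B^{\nu\mu}+g_{Z'}J_S^\mu \label{eq:current}
\eeq
in the theory with $g_{Z'}=\ex=0$, where $J_S$ is the current of $\Phi_S$.
That theory and its vacuum are invariant under $\Phi_S\to\Phi_S^*$.
The current $J_S$ is odd and the SM states are even, so the last term does not contribute.

Each of the other two currents is conserved, and its charge is well defined on one-particle states.
For the first, the charge is $B-L$, which is an unbroken and anomaly-free global symmetry of the fermions.
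For the second, it is a flux at infinity, carried only by the photon and thus proportional to $Q_f$.
Neither charge depends on the spin or the momentum of the particle.
On the other hand, a current with vector and axial form factors $F_V$ and $F_A$ has
\beq
\langle p,s|J^0|p,s\rangle=2p^0F_V(0)+2m_fs^0F_A(0)\,,
\eeq
where $s^\mu$ is the spin vector.
Since $s^0$ changes sign with the helicity, $F_A(0)=0$.
We conclude that
\beq
g_A^f(0)=0 \label{eq:allorders}
\eeq
to all orders in the SM, neutrino Yukawa and scalar couplings.
What remains is an anapole coupling \cite{Zeldovich}.
This extends the symmetry argument given in Ref.~\cite{LeeYun} for a massless gauge boson.
The argument for $\partial_\nu B^{\nu\mu}$ did not use the neutrino masses, so $\ex$ does not contribute to $g_A^f(0)$ in the Majorana case either.

The leading anapole term proportional to $g_{Z'}$ is derived in Appendix~\ref{app:Anapole}.
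Let $f$ and its isospin partner $f'$ be much lighter than the $W$, let $|q^2|\ll m_W^2$, and neglect quark mixing.
Then
\begin{align}
g_A^f(q^2)={}&-T_{3f}\,e\ex(\mu)\frac{q^2}{2m_W^2}-\frac{g_{Z'}q^2}{16\pi^2v^2}\,C_f\,, \label{eq:anapole}\\
C_f={}&16T_{3f}\sum_iN_i(B-L)_i\,v_i\,I(m_i,\mu)\nn\\
&+(B-L)_f\Big\{\tfrac19+4I(m_{f'},m_W)\nn\\
&+\big(\tfrac12-2|Q_f|s_W^2\big)\big[\tfrac19+4I(m_f,m_Z)\big]\Big\}\,,\nn
\end{align}
where
\beq
I(m,\mu)=\int_0^1\! dy\,y(1-y)\ln\frac{\mu^2}{m^2-y(1-y)q^2-i0}\,.
\eeq
The sum runs over all fermions, with $N_i$ colors and $v_i=T_{3i}/2-Q_is_W^2$, and $\ex(\mu)$ is the $\overline{\rm MS}$ parameter.
Below a few GeV, the light-quark loops should be replaced by the corresponding hadronic correlator.

\section{\boldmath Axial coupling with broken $B-L$}\label{sec:Broken}
Now let the neutrino masses violate $B-L$.
It costs nothing to allow any number of sterile fermions and neutral singlet scalars.
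We collect the left-handed neutral fermions in a vector $\psi$ whose first three entries are $\nu_e,\nu_\mu,\nu_\tau$.
Their $B-L$ charges form a diagonal matrix $z$, equal to $-1$ on the active entries.
The subscript $\nu\nu$ denotes the active $3\times3$ block of a matrix.

Let $\cM$ be the symmetric mass matrix.
With one Higgs doublet, $\cM$ connects an active neutrino only to sterile fields of charge $+1$.
The sterile block is arbitrary.
By the {\em minimal model} we mean three sterile fields $N=\nu_R^c$ of charge $+1$ and one $\Phi_S$ of charge $2$, so that $m_{Z'}=2g_{Z'}v_S$ and
\beq
\cM=\begin{pmatrix}0&m_D\\ m_D^T&M_R\end{pmatrix}. \label{eq:seesaw}
\eeq

We stay in the charge basis and do not diagonalize $\cM$.
The Majorana field $n=\psi+\psi^c$ has the Lagrangian
\beq
\tfrac12\,\bar n\big(i\slashed\partial-\cM P_L-\cM^\dagger P_R-g_{Z'}\slashed Z'\hat z\big)n\,,
\eeq
with $\hat z=z(P_L-P_R)$.
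Its free propagator $i\cS(k)$ is
\beq
\cS=-\slashed k\,(GP_R+G^TP_L)-FP_R-F^\dagger P_L\,, \label{eq:prop}
\eeq
where $t=-k^2$ and
\beq
G=(t+\cM^\dagger\cM)^{-1}\,,\qquad F=\cM G\,.
\eeq

A constant $Z'$ field changes the propagator by $g_{Z'}\cS\slashed Z'\hat z\cS$.
Since $\partial\cS/\partial k^\mu=-\cS\gamma_\mu\cS$, we can split this as
\beq
\delta\cS=g_{Z'}Z'^\mu\frac{\partial\cS}{\partial k^\mu}+g_{Z'}\,\cS\slashed Z'(\hat z+1)\cS\,. \label{eq:split}
\eeq
The first term is what a line of conserved charge $-1$ would give.
It integrates to zero in a closed loop, in dimensional regularization.
In a vertex correction it gives the derivative of the self-energy and cancels against the wavefunction renormalization.
Insertions on quark and charged-lepton lines consist of such a term only, and they drop out in the same way.\footnote{Insertions on singlet scalar lines do not contribute either. The singlets can mix with the Higgs boson $H$, but not with the neutral Goldstone boson of the doublet, which is needed to close a loop on a $Z$. A vertex graph in which both scalars turn into $H$ vanishes at $q=0$, because the $Z'$ vertex is antisymmetric in the two real scalars and the rest of the graph is symmetric.}

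Only the second term of Eq.~\eqref{eq:split} remains.
The $W$ and $Z$ couple to its left-handed active part, which follows from Eq.~\eqref{eq:prop}:
\begin{align}
X^\mu&\equiv\big[P_L\cS\gamma^\mu(\hat z+1)\cS P_R\big]_{\nu\nu}\nn\\
&=2\big(\slashed k\gamma^\mu\slashed k\,R_G+\gamma^\mu R_F\big)P_R\,, \label{eq:X}
\end{align}
with
\beq
R_G=\Big[G\,\frac{1+z}{2}\,G\Big]_{\nu\nu},\quad R_F=\Big[F^\dagger\,\frac{1-z}{2}\,F\Big]_{\nu\nu}. \label{eq:R}
\eeq
At large $t$ we have $G\simeq1/t$ and $F\simeq\cM/t$.
These leading terms do not contribute to Eq.~\eqref{eq:R}, since $1+z$ vanishes on the active fields and $1-z$ vanishes on their mass partners.
Hence $R_G$ and $R_F$ fall at least as $t^{-4}$, and all the integrals below converge in four dimensions.
After the Wick rotation we may use
\beq
\int\!\frac{d^4k}{(2\pi)^4}\to\frac{i}{16\pi^2}\int_0^\infty\! t\,dt\,,\qquad \slashed k\gamma^\mu\slashed k\to\frac t2\gamma^\mu\,.
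\eeq

Two graphs contain $X^\mu$.
The first is the $Z$-$Z'$ mixing.
The $Z$ couples as $-\frac12g_ZZ_\mu\bar\nu\gamma^\mu P_L\nu$, and the induced current is
\begin{align}
\langle\bar\nu\gamma^\mu P_L\nu\rangle&=-ig_{Z'}Z'_\rho\int\!\frac{d^4k}{(2\pi)^4}\tr(\gamma^\mu X^\rho)\nn\\
&=\frac{g_{Z'}\Delta_Z}{8\pi^2}Z'^\mu\,,
\end{align}
where
\beq
\Delta_Z=\int_0^\infty\! dt\,\tr\big(t^2R_G+2tR_F\big)\,. \label{eq:DZ}
\eeq
This is a mass mixing, $\delta\mathcal{L}=-g_Zg_{Z'}\Delta_Z\,Z_\mu Z'^\mu/(16\pi^2)$.
It is removed by the shift
\beq
Z_\mu\to Z_\mu+\frac{g_Zg_{Z'}\Delta_Z}{16\pi^2m_Z^2}Z'_\mu\,, \label{eq:shift}
\eeq
which couples the $Z'$ to $J^\mu_\text{NC}=\sum_f\bar f\gamma^\mu(T_{3f}P_L-Q_fs_W^2)f$.

The second graph is the $W$ correction to the charged-lepton vertex.
We neglect $m_\ell^2/m_W^2$ and use the unitary gauge; Appendix~\ref{app:Gauge} shows that any $R_\xi$ gauge gives the same result.
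The graph is
\beq
i\delta\mathcal{L}=-\frac{g^2g_{Z'}}{2}Z'_\mu\,\bar\ell\!\int\!\frac{d^4k}{(2\pi)^4}\frac{\gamma^\alpha X^\mu\gamma_\alpha-\slashed kX^\mu\slashed k/m_W^2}{k^2-m_W^2}\,\ell\,.
\eeq
After the angular average,
\begin{align}
\gamma^\alpha X^\mu\gamma_\alpha&\to-2\,(tR_G+2R_F)\gamma^\mu P_L\,,\nn\\
\slashed kX^\mu\slashed k&\to(2t^2R_G+tR_F)\gamma^\mu P_L\,.
\end{align}
The $W$ propagator cancels in the $R_G$ term, and the integral is proportional to the flavor matrix
\beq
\Delta_W=\int_0^\infty\! dt\,\Big[t^2R_G+\frac{t+4m_W^2}{2(t+m_W^2)}\,tR_F\Big]\,. \label{eq:DW}
\eeq

Adding the two graphs, we obtain the complete one-loop correction to the charged-fermion couplings at zero momentum,
\beq
\delta\mathcal{L}=-\frac{g_{Z'}}{4\pi^2v^2}Z'_\mu\big(\Delta_ZJ^\mu_\text{NC}+\bar\ell\gamma^\mu\Delta_WP_L\ell\big)\,. \label{eq:master}
\eeq
In particular,
\begin{align}
g_A^d(0)=-g_A^u(0)&=\frac{g_{Z'}}{16\pi^2v^2}\,\Delta_Z\,, \label{eq:gAq}\\
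g_A^\ell(0)&=\frac{g_{Z'}}{16\pi^2v^2}\big(\Delta_Z-2\Delta_W^{\ell\ell}\big)\,. \label{eq:gAl}
\end{align}
These depend on none of $x$, $\varepsilon$ and $m_{Z'}$.
On the $Z'$ mass shell one adds Eq.~\eqref{eq:tree} and loop terms of order $m_{Z'}^2$, which reduce to those of Eq.~\eqref{eq:anapole} at small active-sterile mixing.

As a check, take the minimal model to second order in $m_D$.
Then $R_F$ can be dropped, and the sterile-active block of $G$ is $-t^{-1}(t+M_R^\dagger M_R)^{-1}M_R^\dagger m_D^T$.
The integrals give
\beq
\Delta_W\simeq K\,,\qquad\Delta_Z\simeq\tr K\,,\qquad K\equiv m_D^*m_D^T\,. \label{eq:LO}
\eeq
With the substitution $g_{Z'}Z'_\mu\to\partial_\mu J/(2v_S)$ for the Majoron $J$, Eq.~\eqref{eq:master} reproduces Eqs.~(10) and (11) of Ref.~\cite{HeeckPatel}, including the signs and the flavor-changing terms.

\section{Sign and lower bound of the axial coupling}\label{sec:Sign}
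Written in components, Eq.~\eqref{eq:DZ} is
\beq
\Delta_Z=\sum_{\alpha,a}\int_0^\infty\!\! dt\Big[\frac{1+z_a}{2}\,t^2|G_{a\alpha}|^2+(1-z_a)\,t\,|F_{a\alpha}|^2\Big], \label{eq:SOS}
\eeq
where $\alpha$ runs over the active fields and $a$ over all neutral fermions.
The form resembles the Pagels-Stokar formula for a decay constant \cite{PagelsStokar}.
Here it describes the mixing of two different currents, which in general has no definite sign.

Each term of Eq.~\eqref{eq:SOS} is the squared amplitude for $\nu_\alpha$ to turn into $\psi_a$ or $\psi_a^c$, weighted by the change in $B-L$.
If all $|z_a|\le1$, the active neutrino has the lowest charge available, and no weight is negative.
Therefore
\beq
\Delta_Z\ge0\qquad\text{if all }|z_a|\le1\,, \label{eq:sign}
\eeq
{\em with equality if and only if every propagator that starts on an active neutrino conserves $B-L$.}
This holds for any masses, mixing angles and phases.
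It covers the type-I seesaw, pseudo-Dirac neutrinos, and the inverse seesaw with sterile charges $0,\pm1$.
A Majorana propagator $F_{\nu\nu}\neq0$ is enough to make $\Delta_Z$ strictly positive.

In the minimal model the criterion is simply
\beq
\Delta_Z=0\quad\Longleftrightarrow\quad M_R^\dagger m_D^T=0\,. \label{eq:iff}
\eeq
Indeed, $M_R^\dagger m_D^T$ is the sterile-active block of $\cM^\dagger\cM$.
If it is nonzero, so is the block $G_{N\nu}\simeq-M_R^\dagger m_D^T/t^2$ at large $t$.
If it is zero, then $G_{N\nu}=0$ and $F_{\nu\nu}=m_DG_{N\nu}=0$.
Thus the suppression of Eq.~\eqref{eq:tree} fails whenever a Majorana mass involves a right-handed neutrino that has a Dirac mass.
No flavor texture can restore it.

The lepton couplings are constrained as well.
For $|z_a|\le1$, the matrices $R_G$ and $R_F$ are positive semidefinite.
The coefficient of $tR_F$ in Eq.~\eqref{eq:DW} lies between $1/2$ and $2$, so
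\beq
\Delta_W\ge0\,,\qquad\tfrac14\Delta_Z\le\tr\Delta_W\le\Delta_Z\,. \label{eq:WZ}
\eeq
Equations~\eqref{eq:gAq} and \eqref{eq:gAl} then give, at $q^2=0$,
\beq
|g_A^\ell|\le g_A^d\,,\qquad g_A^d\le g_A^e+g_A^\mu+g_A^\tau\le\tfrac52\,g_A^d\,. \label{eq:leptons}
\eeq
The electron coupling can be tuned away, as noted for the Majoron in Ref.~\cite{Pilaftsis}, but the three lepton couplings cannot vanish together unless $\Delta_Z=0$.

Three solvable examples show the range of behavior.
All mass parameters in them are real.

(i) For one generation of the minimal model, $G_{N\nu}=-m_DM_R/D$ with $D=t^2+(M_R^2+2m_D^2)t+m_D^4$, and
\beq
\Delta_Z=m_D^2M_R^2\int_0^\infty\! dt\,\frac{t^2+2m_D^2t}{D^2}\,. \label{eq:onegen}
\eeq
This tends to $m_D^2$ for $M_R\gg m_D$, and to $\frac23M_R^2$ in the pseudo-Dirac limit $M_R\ll m_D$, where Eq.~\eqref{eq:LO} does not apply.

(ii) Let a mass $m$ join $\nu$ to $N$, and a mass $M$ join $N$ to a field $N'$ of charge $z'$.
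There is one massive state, with $m_h^2=m^2+M^2$.
The only contribution is from $G_{N'\nu}=-mM/[t(t+m_h^2)]$, and
\beq
\Delta_Z=\frac{1+z'}{2}\,\frac{m^2M^2}{m_h^2}\,. \label{eq:chain}
\eeq
This is negative for every $z'<-1$.

(iii) In the previous example take $z'=-1$, and let a mass $M'$ join $N'$ to a field $N''$ of charge $z''$.
The only contribution is now from $F_{N''\nu}=M'G_{N'\nu}\neq0$, with the weight $1-z''$.
This is negative for every $z''>1$.

In the last two examples, the anomalies can be canceled by fermions that do not mix with these fields.
The range $|z_a|\le1$ in Eq.~\eqref{eq:sign} therefore cannot be enlarged on either side.

In the minimal model, the positivity can be made quantitative.
Order the three light tree-level masses as $m_1\ge m_2\ge m_3$ and the three heavy ones as $M_1\le M_2\le M_3$.
Let $\theta$ be the largest singular value of the active-heavy block of the mixing matrix.
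We prove in Appendix~\ref{app:Bound} that
\beq
\Delta_Z\ge(1-6\theta^2)\,(m_1M_1+m_2M_2+m_3M_3)\,. \label{eq:floor}
\eeq
Its leading term is the minimum of $\tr K$ familiar from the Casas-Ibarra parametrization \cite{CasasIbarra}, but Eq.~\eqref{eq:floor} involves no expansion.
By Eq.~\eqref{eq:onegen}, three unmixed generations saturate it as $\theta\to0$.
The oscillation data require $\sum_jm_j\ge0.058$~eV \cite{NuFit}, so at small mixing
\beq
g_A^d(0)\gtrsim6\times10^{-15}\,g_{Z'}\,\frac{M_1}{1~\tev}\,.
\eeq

This minimum is far too small to measure.
The coupling itself can be much larger, because the cancellations that keep the neutrinos light do not act in a sum of squares.
Example (ii) with $z'=1$ is a texture of the minimal model in which the light neutrinos are massless at any mixing $\theta=m/m_h$; small perturbations supply their masses.
For $m_h=1~\tev$ and $\theta^2=10^{-3}$, it gives $\Delta_Z\approx10^3~\gev^2$ and $g_A^d(0)\approx10^{-4}g_{Z'}$.

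In general, Eq.~\eqref{eq:gAq} exceeds Eq.~\eqref{eq:tree} in magnitude when
\beq
m_{Z'}^2<\frac{g^2}{16\pi^2}\,\frac{g_{Z'}}{e|\ex|}\,\Delta_Z\,.
\eeq
For the above values and $e|\ex|=g_{Z'}$, this means $m_{Z'}<1.6~\gev$.
At $m_{Z'}=100~\mev$ the loop term is about $270$ times the tree-level one.
These numbers illustrate the size of the effect; we have not imposed the limits from $Z'$ searches on them.

\section{Implications for the rare decays}\label{sec:Decays}
The off-diagonal entries of $\Delta_W$ allow $\mu\to eZ'$, which is absent at tree level.
Take the minimal model with heavy neutrinos far above $m_\mu$, and let $r=m_{Z'}^2/m_\mu^2$.
Equation~\eqref{eq:master} gives
\beq
\Gamma_{\mu\to eZ'}=\left|\frac{g_{Z'}\Delta_W^{e\mu}}{4\pi^2v^2}\right|^2\frac{m_\mu^3}{32\pi m_{Z'}^2}(1-r)^2(1+2r)\,.
\eeq
With $m_{Z'}=2g_{Z'}v_S$, the branching ratio is
\beq
{\rm Br}(\mu\to eZ')=\frac{3\,|\Delta_W^{e\mu}|^2}{16\pi^2m_\mu^2v_S^2}(1-r)^2(1+2r)\,,
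\eeq
which becomes the Majoron rate \cite{GCH,HeeckPatel} for $r\to0$ and $\Delta_W\to K$.
From Eq.~\eqref{eq:WZ} we have $|\Delta_W^{e\mu}|\le\frac12\tr\Delta_W\le\frac12\Delta_Z$, and hence
\beq
\Gamma_{\mu\to eZ'}\le\frac{[g_A^d(0)]^2\,m_\mu^3}{8\pi m_{Z'}^2}\,.
\eeq
An observation of this decay would set a lower limit on the quark axial coupling.
This extends the leading-order inequality of Refs.~\cite{GCH,HeeckPatel} to arbitrary mixing.

The Higgs decay behaves differently.
At tree level, the $H$-$Z$-$Z'$ coupling is proportional to the axial coupling \cite{LeeYun}, but this relation does not carry over to the loop term.
For heavy neutrinos far above $m_H$ and at leading order in their mixing, the induced $Z$-$Z'$ term is local and proportional to $\tr K\propto(v+H)^2$.
The $Z$ mass term has the same dependence on $H$.
The shift in Eq.~\eqref{eq:shift} therefore removes the $H$-$Z$-$Z'$ vertex along with the mixing, in agreement with the Majoron result of Ref.~\cite{HeeckPatel}.
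An enhanced axial coupling need not come with an enhanced $H\to ZZ'$ rate.

\section{Implications for low-energy parity violation}\label{sec:Parity}
The vanishing of $g_A^f(0)$ has a counterpart in scattering, once the $Z$ and $Z'$ exchanges are added.
At tree level this can be shown exactly in $\ex$ and $g_{Z'}$.
Take the fields $(A,Z,Z')$ of Eq.~\eqref{eq:L} before any diagonalization, with masses $(0,\hat m_Z,\hat m_{Z'})$.
At momentum transfer $Q$, the inverse propagator has the diagonal entries $Q^2+\hat m^2$, an $A$-$Z'$ entry $-\ex Q^2$, and a $Z$-$Z'$ entry $\ex t_WQ^2$.
Block inversion gives the current-current interaction of light fermions,
\begin{align}
&\frac{(eJ_\text{EM})^2}{Q^2}+\frac{(g_ZJ_\text{NC})^2}{Q^2+\hat m_Z^2}\nn\\
&\quad+\frac{\big(g_{Z'}J_{B-L}+e\ex J_\text{EM}-\ex t_W\omega\,g_ZJ_\text{NC}\big)^2}{\hat m_{Z'}^2+Q^2\,(1-\ex^2-\ex^2t_W^2\omega)}\,,
\end{align}
where $\omega=Q^2/(Q^2+\hat m_Z^2)$.

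For $Q\to0$ the last term conserves parity.
The parity violation is then that of the SM, with $s_W^2=\pi\alpha/(\sqrt2G_Fm_W^2)$.
At fixed $\alpha$, $G_F$ and $m_Z$, and for $Q\ll m_Z$, the leading shift of the angle in the vector coupling of the electron or the proton is
\begin{align}
\delta\sin^2\theta_W={}&-2s_W^2\frac{\delta m_W}{m_W}\nn\\
&+\ex t_W\frac{e\ex+g_{Z'}}{g_Z}\frac{Q^2}{Q^2+m_{Z'}^2}\,. \label{eq:PV}
\end{align}
For $g_{Z'}=0$, the cancellation at $Q=0$ is implicit in the second-order formulas of Ref.~\cite{Dev}, and correlations with $m_W$ were studied in Refs.~\cite{ThomasWang,Davoudiasl23}.

The shift computed in Ref.~\cite{LeeYun} from $Z'$ exchange alone equals the second term of Eq.~\eqref{eq:PV} minus its limit at $Q\gg m_{Z'}$.
It describes the change of the angle between high and low $Q$, which differs from the deviation from the SM at low $Q$.
For their values $\ex=0.03$, $g_{Z'}=5\times10^{-3}$ and $Q=75~\mev$, with $m_{Z'}=10~\gev$, the second term is only $2\times10^{-8}$.
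A deviation as large as the MOLLER sensitivity of $2.8\times10^{-4}$ \cite{MOLLER} would then require $|\delta m_W|\approx50~\mev$.

The neutrino loop escapes this cancellation, since it survives at $q^2=0$.
For $ee$ scattering at $Q\ll m_{Z'}$, its contribution through $Z'$ exchange is
\begin{align}
\delta\sin^2\theta_W&=\frac{v^2g_V^e\,g_A^e(0)}{m_{Z'}^2}\nn\\
&=-\Big(1+\frac{e\ex}{g_{Z'}}\Big)\frac{\Delta_Z-2\Delta_W^{ee}}{64\pi^2v_S^2}\,.
\end{align}
This comes in addition to the usual effects of heavy-neutrino mixing on $W$ and $Z$ exchange.
It is of order $10^{-6}$ for $\Delta_Z\approx10^3~\gev^2$, $v_S=1~\tev$ and $e|\ex|\lesssim g_{Z'}$, well below the planned sensitivity.

\section{Discussions and Summary}\label{sec:Summary}
The suppression of the mini force axial coupling follows from the conservation of the fermion $B-L$ current.
A single Higgs doublet guarantees it at tree level, but beyond tree level the outcome is decided by the neutrino masses.

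Without Majorana masses, the zero-momentum axial coupling vanishes to all orders in the SM interactions.
With them, it is given at one loop by Eqs.~\eqref{eq:gAq} and \eqref{eq:gAl}.
The sum of squares in Eq.~\eqref{eq:SOS} excludes any cancellation in the quark coupling for sterile charges $|B-L|\le1$.
It also leads to the criterion \eqref{eq:iff}, the inequalities \eqref{eq:leptons} and the lower bound \eqref{eq:floor}.
By the Goldstone boson equivalence, the same statements hold for singlet Majoron models with these fermions, without the seesaw expansion.

Our sign theorem is a one-loop result, at first order in the feeble couplings.
It assumes that all new fields are SM singlets, and it does not cover models with extra doublets or charged fermions.
Because the longitudinal $Z'$ inherits the Majoron couplings but can decay visibly, the existing Majoron limits do not apply to it directly.
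Recasting them would be the natural next step for a light $Z'$ with a low-scale seesaw.

\appendix

\section{Momentum-dependent terms}\label{app:Anapole}
Here we derive Eq.~\eqref{eq:anapole}.
The loop functions are the standard ones of the electroweak form factors; see, for instance, Ref.~\cite{MarcianoSirlin}.

The fermion loops induce a term $-\frac12\delta\,Z_{\mu\nu}Z'^{\mu\nu}$.
Together with the tree-level mixing,
\beq
\delta=\ex(\mu)t_W+\frac{g_Zg_{Z'}}{2\pi^2}\sum_iN_i(B-L)_i\,v_i\,I(m_i,\mu)\,.
\eeq
It contributes $-\frac12T_{3f}\,g_Z\,\delta\,q^2/m_Z^2$ to $g_A^f$.
This gives the first term of Eq.~\eqref{eq:anapole} and the first line of $C_f$.

There is no $WWZ'$ vertex proportional to $g_{Z'}$, so the remaining graphs have the form of the QED vertex correction with a massive photon \cite{Peskin}.
Consider a boson of mass $M$ and coupling $g_\chi$ to one chirality of a massless fermion.
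With $w=y(1-y)$ and $d=-wq^2/M^2$, the relative correction subtracted at $q^2=0$ is
\begin{align}
\frac{g_\chi^2}{8\pi^2}\int_0^1\! dy\,du\,(1-u)\Big[&\frac{q^2}{M^2}\frac{u+(1-u)^2w}{u+(1-u)^2d}\nn\\
&-\ln\frac{u+(1-u)^2d}{u}\Big].
\end{align}
For $|d|\ll1$, the $u$ integrals of the two terms are $q^2/M^2$ times $\frac12-w(\ln d+\frac{11}6)$ and $-w(\ln d+\frac56)$.
The $y$ integral then gives
\beq
\frac{g_\chi^2}{16\pi^2}\frac{q^2}{M^2}\Big[\frac19+4I(0,M)\Big]\,.
\eeq

An internal fermion mass $m\ll M$ matters only at loop momenta far below $M$.
There the exchange is a contact interaction, and a Fierz transformation turns the graph into a vacuum polarization.
The mass therefore replaces $I(0,M)$ by $I(m,M)$.
The left-right difference of $g_\chi^2/M^2$ is $2/v^2$ for the $W$ and $(1-4|Q_f|s_W^2)/v^2$ for the $Z$.
Multiplying by $g_{Z'}(B-L)_f$ and using $g_A=(g_R-g_L)/2$ gives the rest of $C_f$.

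\section{Gauge independence}\label{app:Gauge}
In an $R_\xi$ gauge, the $W$ propagator is the unitary one plus
\beq
\frac{-ik_\alpha k_\beta}{m_W^2\,(k^2-\xi m_W^2)}\,. \label{eq:xi}
\eeq
There is also a charged Goldstone boson graph, with the propagator $i/(k^2-\xi m_W^2)$.
For $m_\ell=0$, its vertex is $g/(\sqrt2m_W)$ times $\bar\ell P_\nu\cM^\dagger P_Rn$, where $P_\nu$ projects on the active fields.

Multiply the identity $(\slashed k-\cM P_L-\cM^\dagger P_R)\cS=1$ by $P_\nu P_R$ on the left and by $\gamma^\mu(\hat z+1)$ on the right.
The right-hand side vanishes because $P_\nu(1+z)=0$, so
\beq
P_\nu\cM^\dagger P_R\,\cS\gamma^\mu(\hat z+1)=\slashed k\,P_\nu P_L\,\cS\gamma^\mu(\hat z+1)\,.
\eeq
The conjugate relation holds at the other vertex.
The Goldstone boson graph thus has the numerator $\slashed kX^\mu\slashed k/m_W^2$, and it cancels the contribution of Eq.~\eqref{eq:xi}.
The mixing $\Delta_Z$ is a pure fermion loop and does not depend on $\xi$.

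\section{Proof of the lower bound}\label{app:Bound}
For $\theta^2\ge1/6$, Eq.~\eqref{eq:floor} follows from $\Delta_Z\ge0$.
We therefore assume $\theta^2<1/6$.

Write $\cM=U^*\,{\rm diag}(\hat m,\hat M)\,U^\dagger$, with $\hat m={\rm diag}(m_j)$ and $\hat M={\rm diag}(M_j)$.
Let $(V,\Theta)$ be the three active rows of $U$.
Unitarity, $\cM_{\nu\nu}=0$ and $(\cM^\dagger\cM)_{\nu\nu}=K$ give
\begin{align}
&VV^\dagger+\Theta\Theta^\dagger=1\,,\qquad V\hat mV^T=-\Theta\hat M\Theta^T\,,\nn\\
&K=V\hat m^2V^\dagger+\Theta\hat M^2\Theta^\dagger\,. \label{eq:ids}
\end{align}
In particular, the singular values of $V$ lie between $\sqrt{1-\theta^2}$ and $1$.

We first bound $\Delta_Z$ by $\tr K$.
Define $E=1-tG=\cM^\dagger\cM G$, for which $\int_0^\infty E^2dt=\cM^\dagger\cM$.
In the minimal model $(1+z)/2=1-P_\nu$, so $t^2R_G=(E^2)_{\nu\nu}-(E_{\nu\nu})^2$.
Dropping the nonnegative $R_F$ term, we have
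\beq
\Delta_Z\ge\tr K-\|E_{\nu\nu}\|^2\,,\quad\|O\|^2\equiv\int_0^\infty\!\! dt\,\tr O^\dagger O\,.
\eeq
Now $E_{\nu\nu}=Ve_lV^\dagger+\Theta e_h\Theta^\dagger$, with $e_l=\hat m^2/(t+\hat m^2)$ and $e_h=\hat M^2/(t+\hat M^2)$.
The two pieces obey
\begin{align}
\|Ve_lV^\dagger\|^2&\le\tr\hat m^2\,,\nn\\
\|\Theta e_h\Theta^\dagger\|^2&\le\theta^2\tr(\Theta\hat M^2\Theta^\dagger)\le\theta^2\tr K\,.
\end{align}
The Frobenius norm of the second identity in Eq.~\eqref{eq:ids} gives $(1-\theta^2)^2\tr\hat m^2\le\theta^2\tr K$.
By the triangle inequality, $\|E_{\nu\nu}\|\le2\theta\sqrt{\tr K}/(1-\theta^2)$, and so
\beq
\Delta_Z\ge\frac{1-6\theta^2+\theta^4}{(1-\theta^2)^2}\,\tr K\,. \label{eq:step1}
\eeq

Next we bound $\tr K$ by the masses.
Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $\Theta\hat M\Theta^T$.
By Eq.~\eqref{eq:ids}, $\sigma_j\ge(1-\theta^2)m_j$.
In terms of the columns $u_j$ of $\Theta$, this matrix is $\sum_jM_ju_ju_j^T$.
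The partial sum over $j\ge p$ differs from it by a matrix of rank at most $p-1$.
By Weyl's inequalities for singular values, the trace norm of the partial sum is at least $\sum_{j\ge p}\sigma_j$.
The triangle inequality then gives
\beq
\sum_{j\ge p}M_j|u_j|^2\ge\sum_{j\ge p}\sigma_j\,,\qquad p=1,2,3\,.
\eeq
Multiply by $M_p-M_{p-1}\ge0$, with $M_0=0$, and sum over $p$ to obtain
\beq
\tr K\ge\sum_jM_j^2|u_j|^2\ge(1-\theta^2)\sum_jm_jM_j\,. \label{eq:step2}
\eeq
Equations~\eqref{eq:step1} and \eqref{eq:step2} imply Eq.~\eqref{eq:floor}.

\begin{thebibliography}{99}
\bibitem{Essig} R.~Essig {\it et al.}, arXiv:1311.0029.
\bibitem{Fayet80} P.~Fayet, Phys.\ Lett.\ B {\bf 95}, 285 (1980).
\bibitem{DarkZ} H.~Davoudiasl, H.-S.~Lee and W.~J.~Marciano, Phys.\ Rev.\ D {\bf 85}, 115019 (2012), arXiv:1203.2947.
\bibitem{Dror} J.~A.~Dror, R.~Lasenby and M.~Pospelov, Phys.\ Rev.\ D {\bf 96}, 075036 (2017), arXiv:1707.01503.
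\bibitem{LeeYun} H.-S.~Lee and S.~Yun, Phys.\ Rev.\ D {\bf 93}, 115028 (2016), arXiv:1604.01213.
\bibitem{Fayet90} P.~Fayet, Nucl.\ Phys.\ B {\bf 347}, 743 (1990); Eur.\ Phys.\ J.\ C {\bf 77}, 53 (2017), arXiv:1611.05357.
\bibitem{Kahn} Y.~Kahn, G.~Krnjaic, S.~Mishra-Sharma and T.~M.~P.~Tait, JHEP {\bf 05}, 002 (2017), arXiv:1609.09072.
\bibitem{Prajapati} H.~K.~Prajapati and R.~Srivastava, arXiv:2603.27157.
\bibitem{Dutta} B.~Dutta, A.~Karthikeyan and R.~N.~Mohapatra, arXiv:2603.27280.
\bibitem{ChauhanXu} G.~Chauhan and X.-J.~Xu, JHEP {\bf 04}, 003 (2021), arXiv:2012.09980.
\bibitem{CMP} Y.~Chikashige, R.~N.~Mohapatra and R.~D.~Peccei, Phys.\ Lett.\ B {\bf 98}, 265 (1981).
\bibitem{Pilaftsis} A.~Pilaftsis, Phys.\ Rev.\ D {\bf 49}, 2398 (1994), arXiv:hep-ph/9308258.
\bibitem{GCH} C.~Garcia-Cely and J.~Heeck, JHEP {\bf 05}, 102 (2017), arXiv:1701.07209.
\bibitem{HeeckPatel} J.~Heeck and H.~H.~Patel, Phys.\ Rev.\ D {\bf 100}, 095015 (2019), arXiv:1909.02029.
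\bibitem{HBV} A.~Herrero-Brocal and A.~Vicente, JHEP {\bf 01}, 078 (2024), arXiv:2311.10145.
\bibitem{Zeldovich} Ya.~B.~Zel'dovich, Sov.\ Phys.\ JETP {\bf 6}, 1184 (1958).
\bibitem{PagelsStokar} H.~Pagels and S.~Stokar, Phys.\ Rev.\ D {\bf 20}, 2947 (1979).
\bibitem{CasasIbarra} J.~A.~Casas and A.~Ibarra, Nucl.\ Phys.\ B {\bf 618}, 171 (2001), arXiv:hep-ph/0103065.
\bibitem{NuFit} I.~Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024), arXiv:2410.05380.
\bibitem{Dev} P.~S.~B.~Dev, W.~Rodejohann, X.-J.~Xu and Y.~Zhang, JHEP {\bf 06}, 039 (2021), arXiv:2103.09067.
\bibitem{ThomasWang} A.~W.~Thomas and X.~G.~Wang, arXiv:2205.01911.
\bibitem{Davoudiasl23} H.~Davoudiasl, K.~Enomoto, H.-S.~Lee, J.~Lee and W.~J.~Marciano, arXiv:2309.04060.
\bibitem{MOLLER} J.~Benesch {\it et al.} (MOLLER Collaboration), arXiv:1411.4088.
\bibitem{MarcianoSirlin} W.~J.~Marciano and A.~Sirlin, Phys.\ Rev.\ D {\bf 27}, 552 (1983).
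\bibitem{Peskin} M.~E.~Peskin and D.~V.~Schroeder, {\it An Introduction to Quantum Field Theory} (Addison-Wesley, 1995), Sec.~6.3.
\end{thebibliography}

\end{document}
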